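\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{rema}[theo]{Remark}
\newcommand{\dem}[1]{\paragraph{Proof#1:}}
\newcommand{\fin}{\hfill$\square$\vskip 3mm}
\newcommand{\Br}{{\rm Br}}
\newcommand{\dlog}{\,{\rm dlog}\,}
\newcommand{\Sing}{{\rm Sing}}
\newcommand{\TR}{{\rm Tr\,Res}}
\newcommand{\A}{{\bf A}}
\newcommand{\F}{{\bf F}}
\newcommand{\G}{{\bf G}_m}
\newcommand{\PP}{{\bf P}}
\newcommand{\Z}{{\bf Z}}
\newcommand{\calo}{{\cal O}}

\title{Brauer--Manin sets of simply connected varieties over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract.} Over every global function field, we construct smooth complete intersection surfaces whose Brauer--Manin set is finite, non empty and equal to the set of rational points. The equality persists over all finite separable extensions. We also show that a non zero unipotent Brauer group forces the Brauer--Manin set to have measure zero at every place, after a purely inseparable extension of the ground field.

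\paragraph{AMS codes:} 14G12, 14F22, 14G17.

\paragraph{Keywords:} Brauer--Manin obstruction, fppf cohomology, arithmetic duality, Cartier operator.

\section{Introduction}

Let $K$ be a global function field of characteristic $p$ and let $X$ be a smooth, projective, geometrically integral $K$-variety. The rational points of $X$ lie in the Brauer--Manin set $X(\A_K)^{\Br}$, and in several situations the two sets coincide. This was proved by Poonen and Voloch \cite{PV} for a large class of subvarieties of abelian varieties, and by Creutz and Voloch \cite{CV} for non isotrivial curves of genus at least $2$. Harari and Voloch \cite{HV} obtained the analogue for integral points of affine varieties. Further results use global differential forms or the failure of Kodaira vanishing; see \cite{BV} and the work of Valloni on which it builds.

For simply connected varieties one expects the opposite behaviour. If $\Br\,X$ is finite modulo constant classes, then $X(\A_K)^{\Br}$ is open, so it cannot be a finite non empty set when $\dim X>0$. Over a number field, this finiteness is conjectured for all simply connected $X$. In characteristic $p$ it can fail, because the geometric Brauer group has a connected unipotent subquotient $U_X$, the {\it unipotent Brauer group}. Skorobogatov asked what role $U_X$ plays in the Brauer--Manin obstruction (see the introduction of \cite{LS}). The following is known.

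\begin{itemize}
\item For a supersingular K3 surface, Valloni showed that after a finite purely inseparable extension, the Brauer--Manin set has measure zero at each place (this is recalled in \cite{LS} and \cite{Va}). He also found such a surface in characteristic $2$ whose rational points are not dense in the Brauer--Manin set \cite{Va}.

\item For arbitrary $X$ with $U_X\neq 0$, Lazda and Skorobogatov proved that at almost every place, some Brauer class has a non constant evaluation map after a finite extension (\cite{LS}, Theorem A).
\end{itemize}

Two problems remain. Can the unipotent Brauer group be strong enough to cut out the rational points of a simply connected variety of general type? And does Valloni's theorem hold whenever $U_X\neq 0$? We answer both in the affirmative.

\begin{theo} \label{main}
Let $q\geq 3$ be a power of $p$ and let $r>4q$. There exist linear forms $\ell_{ij}$ with coefficients in $K$ such that the equations
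$$\ell_{i0}^{q+1}+\ell_{i1}^{q+1}+\ell_{i2}^{q+1}+\ell_{i3}^{q+1}=0 \qquad (1\leq i\leq r)$$
define a smooth surface $X\subset \PP^{r+2}_K$ with the following properties:
\begin{enumerate}
\item For every finite separable extension $L/K$, we have $X(\A_L)^{\Br}=X(L)$. This set has at most $|k_L|^{rg_L}$ elements, where $k_L$ is the field of constants of $L$ and $g_L$ its genus.
\item The set $X(K)$ is non empty.
\end{enumerate}
The same holds with the second property replaced by: $X(\A_K)\neq\emptyset$ and $X(K)=\emptyset$.
\end{theo}

These surfaces have ample canonical bundle, no global $1$-forms, and trivial geometric fundamental group scheme in the sense of Nori. Examples in every dimension $\geq 2$ follow (Corollary~\ref{alldim}). We know of no earlier simply connected variety of general type, over any global field, whose Brauer--Manin set is non empty and consists of rational points.

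\begin{theo} \label{thin}
Let $X$ be a smooth, projective, geometrically integral $K$-variety with $U_X\neq 0$. There is a finite purely inseparable extension $K_1/K$ such that for every finite extension $L/K_1$ and every place $w$ of $L$, the image of $X(\A_L)^{\Br}$ in $X(L_w)$ is nowhere dense and of measure zero. If $X$ comes from the field of constants of $K$, one can take $K_1=K$.
\end{theo}

In general the extension $K_1$ cannot be avoided, as an example in \cite{LS} shows.

\smallskip

Harari and Voloch use arithmetic duality to show that a function takes a global value on any adelic point orthogonal to the Brauer group, and Valloni applies this idea to $1$-forms. Our varieties have neither non constant functions nor $1$-forms. We use instead sections of the sheaves $\Omega^1/B_n$, which give classes in $H^2_{\rm fppf}(X,\mu_p)$. Section~\ref{sect-br} constructs these classes and applies duality to them. Section~\ref{sect-reg} shows that the resulting conditions are non trivial algebraic equations on a Weil restriction of $X$. Theorem~\ref{thin} is deduced in section~\ref{sect-thin}. In section~\ref{sect-main} we build surfaces with enough such equations to separate points.

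\bigskip

{\bf Notation.} Write $K=k(\Gamma)$, where $\Gamma$ is a smooth, projective, geometrically integral curve over the finite field $k$. For a finite extension $L/K$, let $\Gamma_L$ be the corresponding curve, $L_w$ the completion at a place $w$, and $\calo_w$ its ring of integers. By $\TR_w$ we mean the residue at $w$ followed by the trace to $\F_p$. Measure zero is understood in analytic charts.

Differentials are absolute, that is, relative to $\F_p$. Cohomology is \'etale unless otherwise indicated. The only property of $U_X$ that we need is that $U_X\neq 0$ if and only if $\Br(X_{\overline K})[p]$ is infinite (\cite{LS}, Lemma 1.5 and its proof).

\section{Brauer classes and differential forms} \label{sect-br}

Let $Y$ be a smooth variety over a field $E$ of characteristic $p$ with $[E:E^p]\leq p$. For $n\geq 0$, let $B_n\subset\Omega^1_Y$ be the subsheaf of abelian groups generated by the forms $a^{p^i-1}da$ with $0\leq i<n$. Put $\nu=\calo_Y^*/\calo_Y^{*p}$. We use the following standard facts (\cite{Ill}, 0.2, whose proofs apply because $Y$ locally has a finite $p$-basis):

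\begin{itemize}
\item The inverse Cartier operator $C^{-1}:\Omega^1\to\Omega^1/B_1$ is injective and maps $B_n$ onto $B_{n+1}/B_1$.
\item The forms in $B_n$ are closed, and $B_n$ is stable under multiplication by $p^n$-th powers. The sheaves $B_n$ and $\Omega^1/B_n$ are locally free of finite rank over $\calo_Y^{p^n}$. Over a perfect field, they commute with extension to a larger perfect field.
\item There is an exact sequence of \'etale sheaves
$$0\to\nu\stackrel{\rm dlog}{\longrightarrow}\Omega^1\stackrel{C^{-1}-1}{\longrightarrow}\Omega^1/B_1\to 0.$$
\end{itemize}

For $n\geq 1$, the map $C^{-1}-1:B_{n-1}\to B_n/B_1$ is bijective. Indeed it induces the isomorphisms $C^{-1}:B_i/B_{i-1}\to B_{i+1}/B_i$ on graded pieces. We obtain exact sequences
\begin{equation} \label{seq}
0\to\nu\to\Omega^1/B_{n-1}\stackrel{C^{-1}-1}{\longrightarrow}\Omega^1/B_n\to 0,
\end{equation}
compatible with pull-back and with increasing $n$. They define maps
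$$\delta:H^0(Y,\Omega^1/B_n)\to H^1(Y,\nu)=H^2_{\rm fppf}(Y,\mu_p)\to(\Br\,Y)[p],$$
where the last arrow is onto by the Kummer sequence.

Over a field, $\delta(a\dlog b)$ is the cyclic algebra $[a,b)$, up to a universal sign (\cite{GS}, \S 9.2). Schmid's formula (\cite{Se}, XIV, \S 5) therefore reads
\begin{equation} \label{schmid}
{\rm inv}_w\,\delta(\omega)=\pm\frac1p\,\TR_w(\omega)\qquad(\omega\in\Omega^1_{L_w}).
\end{equation}

Let $F$ be an extension of $E$ with $[F:F^p]=p$. The Cartier operator $C$ is defined on all of $\Omega^1_F$, and $C^n$ kills $B_n$. Hence every $\theta\in H^0(Y,\Omega^1/B_n)$ defines a map
$$m_\theta:Y(F)\to\Omega^1_F,\qquad x\mapsto C^n(x^*\theta).$$

\begin{prop} \label{duality}
Let $X$ be a smooth projective $K$-variety and let $\theta\in H^0(X,\Omega^1/B_n)$ with $n\geq 1$. Let $L/K$ be a finite extension. There is a finite set $H\subset\Omega^1_L$ such that for every $(x_w)\in X(\A_L)^{\Br}$, there exists $\eta\in H$ with
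$$m_\theta(x_w)=\eta\quad\mbox{for all } w.$$
If $\theta$ is pulled back from a smooth projective $k$-variety, one can take $H=H^0(\Gamma_L,\Omega^1)$.
\end{prop}

\dem{} Choose a finite affine cover $(U_\alpha)$ of $X$ and forms $\omega_\alpha$ on $U_\alpha$ lifting $\theta$. These data spread out to a projective model over a non empty open subset of $\Gamma$. If $w$ lies above this open subset, every $x\in X(L_w)$ extends to an $\calo_w$-point of the model of some $U_\alpha$. Then $x^*\omega_\alpha$ is regular at $w$, and so is $m_\theta(x)$. At the remaining places, $m_\theta$ is continuous on the compact space $X(L_w)$, so its values have bounded poles.

Thus there is a divisor $D$ on $\Gamma_L$ such that for every adelic point $(x_w)$, the family $(m_\theta(x_w))$ is an adelic differential with poles bounded by $D$. If $\theta$ is pulled back from a smooth projective $k$-variety, the same argument applied to that variety allows $D=0$.

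For $c\in L$, consider the class ${\cal A}_c=\delta(c^{p^n}\theta)\in\Br\,X_L$. We have $\TR_w\circ C=\TR_w$ and $C^n(c^{p^n}\omega)=c\,C^n(\omega)$. So (\ref{schmid}) gives
$${\rm inv}_w\,{\cal A}_c(x_w)=\pm\frac1p\,\TR_w(c\,m_\theta(x_w)).$$
If $(x_w)$ lies in the Brauer--Manin set, then $(m_\theta(x_w))$ is therefore orthogonal to $L$ for the residue pairing. By global duality (\cite{We}, IV, \S 2, Th.~3), the orthogonal of $L$ in the space of adelic differentials is $\Omega^1_L$. We can thus take $H=H^0(\Gamma_L,\Omega^1(D))$.
\fin

The next statement provides the sections $\theta$.

\begin{lem} \label{exist}
Let $Y$ be a smooth projective variety over a perfect field $E$ such that $\Br(Y_{\overline E})[p]$ is infinite. Then $H^0(Y,\Omega^1/B_n)\neq 0$ for some $n\geq 1$.
\end{lem}

\dem{} By flat base change we may assume $E=\overline E$. Suppose that all these groups vanish. By (\ref{seq}), the group $H^1(Y,\nu)$ injects into $H^1(Y,\Omega^1/B_n)$ for every $n\geq 0$, hence into the $E$-vector space
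$$N=\varinjlim_n H^1(Y,\Omega^1/B_n).$$
Its image lies in the image of $H^1(Y,\Omega^1)$, which is finite dimensional. It is also fixed by the $p$-linear endomorphism $\varphi$ of $N$ induced by $C^{-1}$.

Vectors fixed by $\varphi$ that are independent over $\F_p$ are independent over $E$: apply $\varphi-1$ to a shortest relation with one coefficient equal to $1$. Therefore $H^1(Y,\nu)$ is finite. So is its quotient $(\Br\,Y)[p]$, a contradiction.
\fin

\section{The map $m_\theta$ as a regular function} \label{sect-reg}

Fix $n\geq 1$ and $t\in K\setminus K^p$. Put $q=p^n$ and $K_0=K^q$. Call an extension $F/K$ {\it admissible} if $[F:F^p]=p$ and $t\notin F^p$. The separable closure $K_s$, the finite separable extensions of $K$ and their completions are admissible. For such $F$ we have $F=K\otimes_{K_0}F^q$ and $\Omega^1_F=F\,dt$. Moreover
\begin{equation} \label{cartier}
C^n(c^q\,t^i\dlog t)=\begin{cases} c\,t^{i/q}\dlog t&\mbox{if } q\mid i,\\ 0&\mbox{otherwise.}\end{cases}
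\end{equation}

Denote by $R$ the Weil restriction from $K$ to $K_0$. Let $Y$ be a smooth, quasi-projective, geometrically integral $K$-variety. Then $RY$ is smooth and geometrically integral, of dimension $q\dim Y$ (\cite{CGP}, A.5). For $F$ admissible we have $RY(F^q)=Y(F)$. Since $K/K_0$ is purely inseparable, $R$ takes open covers to open covers.

\begin{lem} \label{regular}
For $\theta\in H^0(Y,\Omega^1/B_n)$, there is a regular function $\mu_\theta$ on $RY$ such that
$$m_\theta(x)=\mu_\theta(x)^{1/q}\,dt$$
for every admissible $F$ and every $x\in Y(F)$.
\end{lem}

\dem{} Let $\omega$ lift $\theta$ on an affine open subset $U$. Let $A$ be a $K_0$-algebra and let $x\in U(K\otimes_{K_0}A)$. The $A$-module $\Omega^1_{(K\otimes A)/A}$ is free on the $t^i\,dt$ with $0\leq i<q$. The coefficient of $t^{q-1}dt$ in the image of $x^*\omega$ is functorial in $A$, so it defines a regular function on $RU$. This function has the required property by (\ref{cartier}). The functions attached to different pairs $(U,\omega)$ agree on $K_s^q$-points, which are dense in the smooth variety $RY$. Hence they glue.
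\fin

We say that $\theta$ is {\it standard} if there is a non empty affine open subset $U\subset Y$, with an \'etale map $(z_1,\dots,z_d):U\to\G^d$, on which $\theta$ is represented by a form
\begin{equation} \label{standard}
\omega=\sum_{I\in\{0,\dots,q-1\}^d}\ \sum_{j=1}^d h_{I,j}^q\,z^I\dlog z_j,\qquad h_{I,j}\in\calo(U).
\end{equation}
This property is preserved by extension of the ground field. For a variety over a perfect field it always holds, because the $z_j$ then form a $p$-basis.

\begin{prop} \label{nonconstant}
If $\theta$ is standard and non zero, then $\mu_\theta$ is not constant.
\end{prop}

\dem{} For $e\in\Z^d$, let $U_e\to U$ be the pull-back of the map
$$\G^d\to\G^d,\qquad(\lambda_j)\mapsto(\lambda_j^q\,t^{e_j}).$$
The ring $\calo(U_e)$ is free over $\calo(U)$ on the monomials $\lambda^I$ with $I\in\{0,\dots,q-1\}^d$. Besides, $U_e$ is \'etale over $\G^d$, so it is smooth and its $K_s$-points are dense. For such a point $(x,\lambda)$, formula (\ref{cartier}) gives
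$$m_\theta(x)=\sum_{I\,:\ q\,\mid\, e\cdot I}\Big(\sum_j e_j\,h_{I,j}(x)\Big)\lambda^I\,t^{e\cdot I/q}\dlog t.$$

Assume that $\mu_\theta$ is constant. Taking $e=0$ shows that it is zero. The independence of the $\lambda^I$ now yields
\begin{equation} \label{rel}
\sum_j e_j\,h_{I,j}=0\qquad\mbox{whenever } q\mid e\cdot I.
\end{equation}
In particular $h_{0,j}=0$ for all $j$.

Let $I\neq 0$, and write $I=p^iJ$ with $i<n$ and $J\not\equiv 0\bmod p$. A vector of $\F_p^d$ orthogonal to $J$ lifts to some $e\in\Z^d$ with $q\mid e\cdot J$: it suffices to adjust a coordinate at which $J$ is prime to $p$. By (\ref{rel}), we get $(h_{I,j})_j=hJ$ for some $h\in\calo(U)$. With $a=z^J$, the term of index $I$ in (\ref{standard}) is then $h^qa^{p^i-1}da$, which lies in $B_n$.

Hence $\theta$ vanishes on $U$. As $\Omega^1/B_n$ is locally free, $\theta=0$.
\fin

\section{Proof of Theorem \ref{thin}} \label{sect-thin}

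Let $K'$ be the perfect closure of $K$. By Lemma~\ref{exist}, there is a non zero section $\theta'$ of some $\Omega^1/B_n$ on $X_{K'}$. It is standard, and it remains non zero over $\overline K$.

The section $\theta'$ is described by finitely many data: forms on the members of an affine cover, expressions of their differences as sums of forms $a^{p^i-1}da$, and an expression (\ref{standard}). Absolute differentials commute with filtered colimits of rings. Therefore $\theta'$ comes from a standard section $\theta$ on $X_{K_1}$, for some finite subextension $K_1$ of $K'/K$. If $X$ comes from $k$, we apply Lemma~\ref{exist} over $k$ instead and take $K_1=K$.

Let $L/K_1$ be finite. The pull-back of $\theta$ to $X_L$ is standard and non zero. Apply section~\ref{sect-reg} with ground field $L$ and with an element $t\in L\setminus L^p$. By Proposition~\ref{nonconstant}, the function $\mu_\theta$ on the smooth integral variety $RX_L$ is not constant. By Proposition~\ref{duality}, the image of $X(\A_L)^{\Br}$ in
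$$X(L_w)=RX_L(L_w^q)$$
lies in finitely many fibres of $\mu_\theta$, hence in a proper closed subvariety.

The local points of such a subvariety form a closed nowhere dense set of measure zero. The identification above preserves the topology and the null sets, since in \'etale coordinates it is a linear isomorphism $L_w^d\cong(L_w^q)^{qd}$.
\fin

\begin{rema}
{\rm Assume that the Picard scheme of $X$ has no $p$-torsion. If $U_X=0$, only finitely many places of $K$ ever contribute to the $p$-primary obstruction (\cite{LS}, Theorem A(i)). If $U_X\neq 0$, the classes ${\cal A}_c$, which are killed by $p$, eventually cut out a set of measure zero at every place. There is thus no intermediate behaviour.}
\end{rema}

\section{Proof of Theorem \ref{main}} \label{sect-main}

Write $q=p^n$ and keep the notation of section~\ref{sect-reg}. Put $f=y_0^{q+1}+\dots+y_3^{q+1}$. Let $V\subset\PP^3_{\F_p}$ be the surface $f=0$, and let $\widehat V\subset\A^4\setminus\{0\}$ be the cone over it.

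\begin{lem} \label{fermat}
There is $\theta\in H^0(V,\Omega^1/B_n)$ with $d\theta\neq 0$.
\end{lem}

\dem{} Since $q\geq 3$, the forms
$$\omega_3=\frac{y_0^{q-3}y_1(y_0\,dy_2-y_2\,dy_0)}{y_3^q},\qquad
\omega_2=-\frac{y_0^{q-3}y_1(y_0\,dy_3-y_3\,dy_0)}{y_2^q}$$
are regular on $y_3\neq 0$ and on $y_2\neq 0$ respectively. In the coordinates $(1:u:v:w)$ they read $u\,dv/w^q$ and $-u\,dw/v^q$. The relation $u^q\,du+v^q\,dv+w^q\,dw=0$ gives
$$\omega_3-\omega_2=-\Big(\frac{u}{vw}\Big)^q\,u\,du.$$
The form $u\,du$ lies in $B_1$ if $p$ is odd. If $p=2$ it lies in $B_2$, and then $n\geq 2$. So $\omega_2$ and $\omega_3$ define the same rational section $\theta$ of $\Omega^1/B_n$. It is regular outside the finite set $y_2=y_3=0$, hence everywhere by local freeness. Finally $d\theta=du\wedge dv/w^q\neq 0$.
\fin

By Proposition~\ref{nonconstant}, the function $\mu=\mu_\theta$ is not constant on $RV_K$. We also view it as a non constant function on $R\widehat V_K$.

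Let $P=\PP^{r+2}$. Let $M$ be the affine space of $r$-tuples $\ell=(\ell_1,\dots,\ell_r)$ of linear maps $\ell_i:\A^{r+3}\to\A^4$. Define $X_\ell\subset P$ by the equations $f\circ\ell_i=0$, and let $\Sing(\ell)\subset X_\ell$ be the locus where their Jacobian matrix has rank $<r$. This locus contains every point of $X_\ell$ at which some $\ell_i$ vanishes. So if $\Sing(\ell)$ is empty, then $X_\ell$ is a smooth surface and each $\ell_i$ defines a morphism $X_\ell\to V$.

Every quadratic form in four variables over $\F_p$ is isotropic, so we can fix $a\in\widehat V(\F_p)$. Put $e=(1,0,\dots,0)\in\A^{r+3}$. Let $M'\subset M$ be the affine subspace on which $\ell_i(e)=a$ for all $i$. For $\ell\in M'$, the point $e$ lies on $X_\ell$.

\begin{lem} \label{bertini}
\hfill\begin{enumerate}
\item The set of pairs $(\ell,x)\in M\times P$ with $x\in\Sing(\ell)$ has dimension at most $\dim M-1$.
\item For $\ell$ in a dense open subset of $M'$, the locus $\Sing(\ell)$ is empty, and no line through $e$ contains two further distinct geometric points of $X_\ell$.
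\end{enumerate}
\end{lem}

\dem{} \hfill\begin{enumerate}
\item Fix $x$, and a basis of $\A^{r+3}$ starting with $x$. Write $\ell_i=(y_i,A_i)$, where $y_i=\ell_i(x)$. The conditions $f(y_i)=0$ have codimension $r$, and the vanishing of some $y_i$ adds $3$.

If no $y_i$ vanishes, then $\nabla f(y_i)\neq 0$. The Jacobian matrix has rows $\nabla f(y_i)A_i$, and it depends linearly and surjectively on $(A_i)$. Among $r\times(r+2)$ matrices, those of rank $<r$ have codimension $3$. In both cases the codimension is $r+3=\dim P+1$.

\item The previous argument shows that $e\notin\Sing(\ell)$ for general $\ell\in M'$. For $x\neq e$, use a basis starting with $x,e$. The $y_i$ are again arbitrary, and the case where one of them vanishes is as before. Otherwise the Jacobian matrix has first column $c=(\nabla f(y_i)\cdot a)_i$, and its $r+1$ other columns are arbitrary.

If $c\neq 0$, the rank drops in codimension $3$. If $c=0$, it drops in codimension $2$. But $c=0$ is itself a non trivial condition, because $\nabla f(y)\cdot a=(a\cdot y)^q$ does not vanish identically on $\widehat V$. Hence $\Sing(\ell)$ is empty for general $\ell\in M'$.

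Two further points on a line through $e$ can be represented by vectors $x$ and $x+e$, with $x$ independent of $e$. The polynomial $f$ is irreducible, and
$$f(y+a)-f(y)=(a\cdot y)^q+a\cdot y$$
is non zero of smaller degree. So the conditions $f(y_i)=f(y_i+a)=0$ have codimension $2r$. The vector $x$ depends on $r+3<2r$ parameters. \fin
\end{enumerate}

Fix an algebraically closed extension $\Lambda$ of $K$ of cardinality at least that of the continuum. The key point is that the functions $\mu\circ\ell_i$ separate points.

\begin{prop} \label{separate}
There are dense open subsets $O\subset RM_K$ and $O'\subset RM'_K$ such that for $\ell$ in $O(K_0)$ or in $O'(K_0)$, the locus $\Sing(\ell)$ is empty and the following holds. Let $F,F'\subset\Lambda$ be admissible, and let $x\in X_\ell(F)$, $x'\in X_\ell(F')$ satisfy
$$\mu(\ell_i(x))=\mu(\ell_i(x'))\qquad(1\leq i\leq r).$$
Then $x=x'$ in $X_\ell(\Lambda)$.
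\end{prop}

\dem{} The functor $R$ takes dense open subsets of an affine space to dense open subsets. We may therefore impose the open conditions given by Lemma~\ref{bertini}.

Put $D=K\otimes_{K_0}\Lambda\cong\Lambda[\varepsilon]/(\varepsilon^q)$, so that $RP_K(\Lambda)=P(D)$. A point of $P(F)=RP_K(F^q)$ gives a point of $P(D)$. Its reduction modulo $\varepsilon$ is the original point, viewed in $P(\Lambda)$.

Let $\Sigma\subset RM_K\times RP_K\times RP_K$ be the locally closed set of triples $(\ell,x,x')$ such that:
\begin{itemize}
\item $x$ and $x'$ are distinct modulo $\varepsilon$;
\item for all $i$, the points $\ell_i(x)$ and $\ell_i(x')$ are defined and lie in $RV_K$, and $\mu$ takes the same value on them.
\end{itemize}
Fix $(x,x')$ and lift these points to $D^{r+3}$. The lifts are part of a basis, so the linear map $\ell_i\mapsto(\ell_i(x),\ell_i(x'))\in D^4\times D^4$ is onto. The irreducible variety $R\widehat V_K\times R\widehat V_K$ has codimension $2q$ in the target. Since $\mu$ is not constant, the equation $\mu(y)=\mu(y')$ adds one to this codimension. Therefore
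$$\dim\Sigma\leq\dim RM_K+2q(r+2)-r(2q+1)=\dim RM_K+4q-r.$$
As $r>4q$, the image of $\Sigma$ in $RM_K$ is not dense. We choose $O$ disjoint from it.

Consider now $M'$, and a pair $x,x'$ as in the statement with $x\neq x'$ in $P(\Lambda)$. By Lemma~\ref{bertini}, 2., either $e,x,x'$ are linearly independent, or one of $x,x'$ equals $e$. In the first case the count above applies to $RM'_K$ without change.

In the second case, say $x'=e$. Then $\mu(\ell_i(x))=\mu(a)$ for all $i$, while $x$ and $e$ are independent modulo $\varepsilon$. The set of such pairs $(\ell,x)$ has dimension at most
\begin{equation} \label{onepoint}
\dim RM'_K+q(r+2)-r(q+1)=\dim RM'_K+2q-r.
\end{equation}
So both cases are excluded on a dense open subset $O'$.
\fin

Note that $O(K_0)$ and $O'(K_0)$ are non empty, because $RM_K$ and $RM'_K$ are affine spaces over the infinite field $K_0$.

\begin{cor} \label{equal}
For $\ell$ in $O(K_0)$ or in $O'(K_0)$, the surface $X=X_\ell$ satisfies the first assertion of Theorem~\ref{main}.
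\end{cor}

\dem{} Embed $L$ in $\Lambda$ and let $(x_w)\in X(\A_L)^{\Br}$. Apply Proposition~\ref{duality} to the sections $\ell_i^*\theta$. We get forms $\eta_i\in H^0(\Gamma_L,\Omega^1)$ such that
$$\mu(\ell_i(x_w))=(\eta_i/dt)^q\in L\qquad\mbox{for all } w.$$
By Proposition~\ref{separate}, the point $\iota(x_w)\in X(\Lambda)$ depends neither on $w$ nor on the $L$-embedding $\iota:L_w\to\Lambda$. Call it $x$.

The point $x$ is fixed by ${\rm Aut}(\Lambda/L)$, so it is defined over a purely inseparable extension of $L$. It is also defined over $\iota(L_w)$, which is separable over $L$. Hence $x\in X(L)$, and $x_w=x$ for all $w$.

The same proposition shows that $x$ is determined by $(\eta_1,\dots,\eta_r)$. There are $|k_L|^{rg_L}$ such tuples.
\fin

Taking $\ell\in O'(K_0)$ proves the first part of Theorem~\ref{main}, since $e\in X_\ell(K)$. The second part follows from the next lemma.

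\begin{lem} \label{hasse}
There exists $\ell\in O(K_0)$ with $X_\ell(\A_K)\neq\emptyset$ and $X_\ell(K)=\emptyset$.
\end{lem}

\dem{} By Proposition~\ref{duality}, a rational point $x$ satisfies $\mu(\ell_i(x))=(\eta_i/dt)^q$, with $(\eta_i)$ in the finite set $H^0(\Gamma,\Omega^1)^r$. For each $(\eta_i)$, the count (\ref{onepoint}), made in $RM_K$, shows that these equations have no solution for general $\ell$. After shrinking $O$, we may thus assume that $X_\ell(K)=\emptyset$ for all $\ell\in O(K_0)$.

Let $W\subset\PP(M)$ be the closed subset where $\Sing(\ell)$ has positive dimension. It has codimension at least $2$ by Lemma~\ref{bertini}, 1. Outside $W$, the scheme $X_\ell$ is a geometrically normal complete intersection surface, hence is geometrically integral. By the Lang--Weil estimates, such a surface over a finite field has a rational point outside $\Sing(\ell)$ once the field is large in terms of $q$ and $r$.

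Choose $\ell^0\in O'(K_0)$. The lines through $[\ell^0]$ that meet $W$ sweep out a proper closed subset of $\PP(M)_K$. We can therefore choose $\ell^1\in O(K_0)$ such that $[\ell^0]$ and $[\ell^1]$ span a line disjoint from $W$. For $s\in K$, put $\ell^s=(1-s)\ell^0+s\ell^1$.

There is a finite set $T$ of places such that for $v\notin T$, the reduction of this line misses $W$ and the residue field is large. By Hensel's lemma, $X_{\ell^s}(K_v)\neq\emptyset$ for all $v\notin T$ and all $s$. The surface $X_{\ell^0}$ is smooth and has a rational point. Hence $X_{\ell^s}(K_v)\neq\emptyset$ for $v\in T$ as well, provided $s$ is close to $0$ at these places.

Write $s=\sum_{i<q}c_i^q\,t^i$. This closeness holds whenever all $c_i$ lie in a suitable infinite subset of $K$, so these values of $s$ are Zariski dense in $R\A^1_K$. The condition $\ell^s\in O$ is open on $R\A^1_K$ and holds for $s=1$. Some $s$ therefore satisfies both requirements.
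\fin

This completes the proof of Theorem~\ref{main}.

\begin{cor} \label{alldim}
For every $d\geq 2$, there is a smooth projective geometrically integral $K$-variety $Y$ of dimension $d$ with $Y(K)\neq\emptyset$, such that $Y_{\overline K}$ has trivial fundamental group scheme and $Y(\A_L)^{\Br}=Y(L)$ is finite for every finite separable extension $L/K$.
\end{cor}

\dem{} Let $X$ be as in Theorem~\ref{main}, with a rational point. For $d=2m$, take $Y=X^m$. For $d=2m-1$, take a smooth hypersurface section of $X^m$ of large degree through a rational point. The statement on Brauer--Manin sets follows by projecting to the factors.

Work now over $\overline K$. A smooth complete intersection surface has trivial \'etale fundamental group (\cite{SGA2}, XII, 3.5) and no global $1$-forms (\cite{SGA7}, XI, 1.5). Both properties pass to products. They also pass to our hypersurface sections, by the Lefschetz theorem and Serre vanishing.

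Every torsor over $Y$ under a finite group scheme thus reduces to an infinitesimal group scheme. So every essentially finite vector bundle becomes trivial after finitely many Frobenius pull-backs. If the Frobenius pull-back of a bundle is trivial, its canonical connection is given by a matrix of global $1$-forms, which must be zero. By Cartier descent the bundle itself is trivial. Hence all essentially finite bundles on $Y$ are trivial.
\fin

\begin{rema}
{\rm We make no claim for inseparable extensions in Theorem~\ref{main}. If $L=K^{1/p}$, the maps $\Omega^1_{K_v}\to\Omega^1_{L_w}$ vanish. So all of $X(\A_K)\subset X(\A_L)$ is orthogonal to the classes used in the proof.}
\end{rema}

\end{document}
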